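\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\eps{\varepsilon}
\DeclareMathOperator{\SAT}{SAT}
\DeclareMathOperator{\supp}{supp}

\title{Containers for unions of subcubes and the number of $k$-SAT functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use containers to solve two counting problems whose extremal versions rest on Bollob\'as's set-pair inequality. More precisely, we:
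\begin{itemize}
\item[(i)] Prove the conjecture of Bollob\'as and Brightwell that there are $2^{(1+o(1))\binom nk}$ $k$-SAT functions of $n$ variables whenever $2\le k\le (1/2-c)n$, and extend it to the range $(n/2-k)/\sqrt n\to\infty$;
\item[(ii)] Show that the exponent is $(2+o(1))\binom nk$ when $k$ is just above $n/2$, and determine it up to an absolute constant factor for all $k$ and $n$;
\item[(iii)] Determine exactly when the counting theorem for intersecting set-pair systems proposed by Balogh, Treglown and Wagner holds.
\end{itemize}
The main tool is a container theorem in the face lattice of the discrete cube, in which the size of a container is measured by a weight.
\end{abstract}

\section{Introduction}

An extremal theorem usually comes with a counting problem attached. If the largest family with some hereditary property has $M$ members, then its subfamilies provide $2^M$ examples, and one would like to know whether there are only $2^{(1+o(1))M}$ in total. The model result is Kleitman's answer~\cite{kleitman} to Dedekind's problem: the Boolean lattice $\P(n)$ has $2^{(1+o(1))\binom{n}{\lfloor n/2\rfloor}}$ antichains. Equivalently, this is the number of monotone Boolean functions of $n$ variables.

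The \emph{graph container method} of Kleitman and Winston~\cite{kw} derives such results from \emph{supersaturation}, that is, from the statement that a family slightly above the extremal size has many forbidden pairs. Balogh, Treglown and Wagner~\cite{btw} carried out this programme for a range of problems in the Boolean lattice. It stopped at Bollob\'as's inequality for set-pair systems~\cite{bollobas}, where the supersaturation statement that they conjectured turned out to be false. They also asked whether a strong counting theorem can be expected at all when supersaturation fails.

Bollob\'as's inequality lies behind a well-known non-monotone relative of Dedekind's problem: how many Boolean functions of $n$ variables can be expressed by a $k$-SAT formula? Denote this number by $\SAT(k,n)$. Formulae without negations already give $2^{\binom nk}$ functions. In 2003, Bollob\'as and Brightwell~\cite{bb} conjectured that
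\begin{equation}\label{eq:bb}
\SAT(k,n)=2^{(1+o(1))\binom nk}
\end{equation}
for all $2\le k\le (1/2-c)n$, where $c>0$ is fixed. After a series of papers~\cite{bbl,allen,ik3,dmz}, the case of constant $k$ was settled by Balogh, Dong, Lidick\'y, Mani and Zhao~\cite{bdlmz}. For general $k\le n/2$, the best earlier upper bound that we know of is due to Bollob\'as, Brightwell and Leader~\cite{bbl}. Its exponent exceeds $\binom nk$ by a factor of order $\sqrt k$.

In this paper we prove the conjecture in full. In Section~\ref{sec:sat} we show that (\ref{eq:bb}) holds whenever $k\ge2$ and $(n/2-k)/\sqrt n\to\infty$, and we find the order of magnitude of $\log\SAT(k,n)$ for every $k$ and $n$ (see Theorem~\ref{thm:main}). In Section~\ref{sec:isp} we give a short solution to the counting problem for set-pair systems from~\cite{btw}. The proposed counting theorem turns out to hold in a case where supersaturation fails. Some open questions are collected in Section~\ref{sec:open}.

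Two ideas drive the main proof, which is outlined in Section~\ref{sec:alg}. Firstly, although a clause forbids a subcube of codimension $k$, our containers consist of subcubes of codimension about $2k$. At this depth an inequality of LYM type bounds the weight of a container, and an entropy inequality converts weight into a count with asymptotically no loss. Secondly, writing down the signs of one clause costs $k$ bits, which is too much for a direct run of the container algorithm. We show that after a cheap preliminary run, every clause that still matters can be written down with $o(k)$ bits.

\section{Notation and preliminaries}

All logarithms are to base $2$. We set $[n]:=\{1,\dots,n\}$ and $\binom{n}{\ge k}:=\sum_{i\ge k}\binom ni$, and define $\binom{n}{\le k}$ similarly. In a hierarchy such as $0<\alpha\ll\beta$, each constant is chosen sufficiently small in terms of those to its right.

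A \emph{subcube} $R$ of $\{0,1\}^n$ is obtained by fixing the values of some of the coordinates. The set of fixed coordinates is its \emph{support} $\supp(R)$, and $|\supp(R)|$ is its \emph{codimension}. Let $\Q$ be the set of all subcubes and $\Q_m$ the set of those of codimension $m$, so that $|\Q_m|=2^m\binom nm$. For $z\in\supp(R)$, let $R^z$ be the subcube obtained by changing the value fixed at $z$. The subcubes $R^z$ are the \emph{neighbours} of $R$.

For $C\in\Q$ put $\langle C\rangle:=\{R\in\Q: R\subseteq C\}$. A family $\G\subseteq\Q$ is an \emph{ideal} if $\langle C\rangle\subseteq\G$ for all $C\in\G$. If $\supp(C)\subseteq Y\subseteq[n]$, we write
$$C[Y]:=\{R\in\langle C\rangle:\supp(R)=Y\}.$$
The members of $C[Y]$ partition $C$, and each of them has exactly $|Y|-|\supp(C)|$ neighbours in $C[Y]$.

We use two standard estimates, the second being Hoeffding's bound.

\begin{fact}\label{fact1}
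If $0<s\le N$ are reals, then a set of size at most $N$ has at most $(eN/s)^s$ subsets of size at most $s$.
\end{fact}

\begin{fact}\label{fact2}
If $j\ge1$ and $a\ge0$, then $\binom{j}{\le j/2-a}\le 2^je^{-2a^2/j}$.
\end{fact}

A family $\A$ \emph{shatters} a set $T$ if every subset of $T$ equals $A\cap T$ for some $A\in\A$.

\begin{lemma}[Sauer~\cite{sauer}, Shelah~\cite{shelah}]\label{lem:sauer}
A family of more than $\binom{m}{\le s}$ subsets of $[m]$ shatters a set of size greater than $s$.
\end{lemma}

We also need Shearer's entropy inequality, in its weighted counting form.

\begin{lemma}[Shearer, see~\cite{cgfs}]\label{lem:shearer}
Let $\X$ be a non-empty family of subsets of a finite set $V$. Let $V_1,\dots,V_r\subseteq V$ have weights $w_1,\dots,w_r\ge0$, and suppose that $\sum_{i:\,v\in V_i}w_i\ge w$ for every $v\in V$. Then
$$w\log|\X|\le\sum_{i=1}^r w_i\log|\{X\cap V_i:X\in\X\}|.$$
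\end{lemma}

\section{The container algorithm}\label{sec:alg}

Our aim is to describe an unknown set $X\subseteq\{0,1\}^n$ that is a union of subcubes of codimension $k$. We approximate $X$ from the inside by an ideal, using the following greedy variant of the Kleitman--Winston algorithm.

\smallskip

\noindent{\bf The subcube container algorithm.} Fix a function $\nu:\Q\to[0,\infty)$, and write $\nu(\A):=\sum_{R\in\A}\nu(R)$ for $\A\subseteq\Q$. Fix also families $\T,\D\subseteq\Q$, an ideal $\G_0$ and a parameter $\Delta>0$. The input is a set $X\subseteq\{0,1\}^n$ that contains every member of $\G_0$. Start with $\G:=\G_0$ and $\cS:=\emptyset$, and repeat the following.
\begin{itemize}
\item[(a)] Look for $C\in\T$ such that $C\subseteq X$ and $\nu((\langle C\rangle\cap\D)\setminus\G)\ge\Delta$.
\item[(b)] If there is such a $C$, add it to $\cS$ and replace $\G$ by $\G\cup\langle C\rangle$.
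\item[(c)] If there is none, output $\cS$ and $\G$ and stop.
\end{itemize}
We call $\cS$ the \emph{fingerprint} of $X$. Each use of (b) increases $\nu(\G\cap\D)$ by at least $\Delta$. So the output has the following properties:
\begin{itemize}
\item[(A1)] $\cS\subseteq\T$ and $|\cS|\le\nu(\D)/\Delta$;
\item[(A2)] $\G\supseteq\G_0$ is an ideal determined by $\G_0$ and $\cS$, and all its members are contained in $X$;
\item[(A3)] $\nu((\langle C\rangle\cap\D)\setminus\G)<\Delta$ for every $C\in\T$ with $C\subseteq X$.
\end{itemize}

We will spread $\nu$ over the codimensions close to $2k$. If $\Delta$ is small enough, then (A3) says that for a typical $Y$, only $o(k)$ members of $C[Y]$ lie outside $\G$. Each of these then has nearly $k$ neighbours in $\G$. The subcubes outside an ideal with this many neighbours in it have total weight at most $2+o(1)$ (Lemma~\ref{lem:boundary}), and this is exactly the bound that we need for counting (Lemma~\ref{lem:count}).

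The difficulty is that such a small $\Delta$ produces too many fingerprints. We therefore run the algorithm twice, following the multi-stage approach of Balogh, Mycroft and Treglown~\cite{bmt} that was also used in~\cite{btw}. The first run has a large parameter, so it has few fingerprints. From its output we extract a family $\D$ of bounded weight (Lemma~\ref{lem:depth}) and a short list $\T$ of subcubes (using Lemma~\ref{lem:crowded}). With these, the second run also has few fingerprints.

\section{The number of $k$-SAT functions}\label{sec:sat}

\subsection{The conjecture of Bollob\'as and Brightwell}

A \emph{$k$-SAT formula} is a conjunction of clauses, each a disjunction of $k$ literals on distinct variables. A \emph{$k$-SAT function} is a Boolean function that can be expressed by such a formula. The assignments that violate a given clause form a subcube of codimension $k$; we call such a subcube a \emph{term}. Thus $\SAT(k,n)$ is the number of subsets of $\{0,1\}^n$ that are unions of terms. It is also the number of maximal independent sets in the incidence graph of points and terms, so this is a face lattice analogue of the problems studied in~\cite{ik} and~\cite[Section~8]{btw}.

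Bollob\'as, Brightwell and Leader~\cite{bbl} proved (\ref{eq:bb}) for $k=2$, and showed that
\begin{equation}\label{eq:bbl}
\log\SAT(k,n)\le\sqrt{\pi(k+1)}\binom nk\qquad\text{for all }k\le n/2.
\end{equation}
They also conjectured the following formula. It was proved by Allen~\cite{allen} for $k=2$, by Ilinca and Kahn~\cite{ik3} for $k=3$, and by Dong, Mani and Zhao~\cite{dmz} for $k=4$, before being established for every fixed $k$.

\begin{theorem}[Balogh, Dong, Lidick\'y, Mani and Zhao~\cite{bdlmz}]\label{thm:fixed}
For fixed $k\ge2$ and $n\to\infty$, we have $\SAT(k,n)=(1+o(1))2^{\binom nk+n}$.
\end{theorem}

The proof of Theorem~\ref{thm:fixed} goes through a Tur\'an density problem for $k$-uniform hypergraphs, and it needs $n$ to be very large compared with $k$. The following conjecture allows $k$ to be linear in $n$.

\begin{conj}[Bollob\'as and Brightwell~\cite{bb}]\label{conj:bb}
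Fix $c>0$. If $2\le k=k(n)\le(1/2-c)n$, then $\log\SAT(k,n)=(1+o(1))\binom nk$.
\end{conj}

The associated extremal problem concerns \emph{irredundant} families of terms, in which every member has a \emph{private point} lying in no other member. Distinct subfamilies of an irredundant family have distinct unions, so its size is a lower bound for $\log\SAT(k,n)$. Meshulam~\cite{meshulam} proved that an irredundant family has at most
$$M(k,n):=\frac{2^n}{\binom{n}{\ge k}}\binom nk$$
members, and Ellis~\cite{ellis} derived this bound from Bollob\'as's inequality. Our main result is the following; part (i) contains Conjecture~\ref{conj:bb}.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{itemize}
\item[(i)] If $k=k(n)\ge2$ and $(n/2-k)/\sqrt n\to\infty$, then $\SAT(k,n)=2^{(1+o(1))\binom nk}$.
\item[(ii)] If $k=k(n)>n/2$ and $k-n/2=o(\sqrt n)$, then $\SAT(k,n)=2^{(2+o(1))\binom nk}$.
\item[(iii)] There is an absolute constant $K$ such that, for all $1\le k\le n$,
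$$M(k,n)/e\le\log\SAT(k,n)\le K\cdot M(k,n).$$
\end{itemize}
\end{theorem}

The upper bounds come from a counting version of Meshulam's theorem.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ there exist $\delta>0$ and $k_0$ such that, whenever $k_0\le k\le(1/2+\delta)n$,
$$\log\SAT(k,n)\le(1+\eps)M(k,n).$$
\end{theorem}

The lower bounds use known constructions (see~\cite{bb,ellis}), which we recall in the course of the following deduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\binom nk$ terms that fix $k$ coordinates to be $1$ are irredundant, with private points the vectors having exactly $k$ ones. If $k>n/2$, the family stays irredundant when we add the terms that fix $k$ coordinates to be $0$. This gives the lower bounds in (i) and (ii). By the central limit theorem, $2^{-n}\binom{n}{\ge k}$ tends to $1$ in (i) and to $1/2$ in (ii). So the upper bounds follow from Theorem~\ref{thm:upper}, together with Theorem~\ref{thm:fixed} for the finitely many values $2\le k<k_0$.

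For the lower bound in (iii), let $L:=\binom{n}{\ge k}$, which is the size of a Hamming ball of radius $n-k$. Declare each point of $\{0,1\}^n$ a \emph{centre} independently with probability $1/L$. Call $x$ \emph{special} if exactly one centre lies within distance $n-k$ of $x$, and its distance from $x$ is exactly $n-k$. The smallest subcube containing a special point and its centre is a term. It contains no other special point, since all its other points are closer to that centre. So these terms form an irredundant family, whose expected size is $2^n\binom nk L^{-1}(1-1/L)^{L-1}\ge M(k,n)/e$.

For the upper bound in (iii), take $\delta<1/2$ and $k_0$ from Theorem~\ref{thm:upper} with $\eps=1$. Two cases are not covered by that theorem. If $k<k_0$, then $\log\SAT(k,n)\le|\Q_k|\le2^{k_0}M(k,n)$. If $k>(1/2+\delta)n$, then $\binom{n}{i+1}\le(1-2\delta)\binom ni$ for all $i\ge k$, and so $M(k,n)\ge2\delta\cdot2^n\ge2\delta\log\SAT(k,n)$.
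\end{proof}

\subsection{Weights and containers}\label{sec:weights}

The rest of this section is devoted to Theorem~\ref{thm:upper}. Fix constants
$$0<1/k_0\ll\gamma\ll\theta\ll\eta\ll\eps\le1/100,$$
set $\delta:=\gamma/8$, and let $k_0\le k\le(1/2+\delta)n$. Then $n\ge(2-\gamma/2)k$. Write $M:=M(k,n)$, and note that $M\ge\binom nk$. Let
$$W:=\{m\in[n]:|m-2k|\le\gamma k\}\qquad\text{and}\qquad\Y:=\{Y\subseteq[n]:|Y|\in W\}.$$
For a term $C$, let $\Y_C:=\{Y\in\Y:\supp(C)\subseteq Y\}$.

Give each $Y\in\Y$ the weight $\omega(Y):=1/|\Q_{|Y|}|$. For $R\in\Q$, put $\nu(R):=\omega(\supp(R))$ if $\supp(R)\in\Y$, and $\nu(R):=0$ otherwise. Thus $\nu$ restricts to the uniform probability measure on $\Q_m$ for each $m\in W$, and
$$\nu(\Q)=|W|\le k.$$
For every term $C$ and every $\A\subseteq\Q$,
\begin{equation}\label{eq:split}
\nu(\langle C\rangle\cap\A)=\sum_{Y\in\Y_C}\omega(Y)\,|C[Y]\cap\A|.
\end{equation}
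The total weight $\lambda:=\sum_{Y\in\Y_C}\omega(Y)$ does not depend on the term $C$. Meshulam's bound enters through its value.

\begin{lemma}\label{lem:lambda}
We have $\lambda\ge(2-2\gamma)/M$.
\end{lemma}

\begin{proof}
Let $p_m:=\binom{m-1}{k-1}2^{-m}$ be the probability that the $k$th head in a sequence of fair coin tosses occurs at toss $m$. Then $\sum_{m=k}^np_m=2^{-n}\binom{n}{\ge k}=\binom nk/M$. Also,
\begin{equation}\label{eq:lambda}
\lambda\binom nk=\sum_{m\in W}\frac{\binom nk\binom{n-k}{m-k}}{2^m\binom nm}=\sum_{m\in W}\frac{\binom mk}{2^m}=\sum_{m\in W}\frac mk\,p_m\ge(2-\gamma)\sum_{m\in W}p_m.
\end{equation}
Since $p_{m+1}/p_m=m/(2(m-k+1))$, we have $p_m\le(1-\gamma/5)p_{m+1}$ for $k\le m\le(2-\gamma/2)k$, and $p_{m+1}\le(1-\gamma/5)p_m$ for $m\ge(2+\gamma/2)k$. The set $W$ contains $\lfloor(2-\gamma/2)k\rfloor$, and if $n>(2+\gamma)k$ then it also contains $\lceil(2+\gamma/2)k\rceil$. Summing two geometric series, we get
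$$\sum_{k\le m\le n,\ m\notin W}p_m\le\frac{10}{\gamma}\Big(1-\frac\gamma5\Big)^{\gamma k/3}\max_{m\in W}p_m\le\frac\gamma2\sum_{m=k}^np_m.$$
Together with (\ref{eq:lambda}), this gives $\lambda\ge(2-\gamma)(1-\gamma/2)/M\ge(2-2\gamma)/M$.
\end{proof}

A \emph{container} is a pair $(\G,\B)$ of subsets of $\Q$. One should think of $\G$ as the subcubes known to lie in our unknown set, and of $\B$ as the undecided ones. The container \emph{captures} a term $C$ if the sets $Y\in\Y_C$ with $C[Y]\subseteq\G\cup\B$ have total weight at least $(1-2\eps)\lambda$. It \emph{houses} a set $X\subseteq\{0,1\}^n$ if every member of $\G$ is contained in $X$, and every term contained in $X$ is captured.

The next lemma bounds the number of sets that one container can house. It refines the observation that (\ref{eq:bbl}) follows by projecting onto all sets of $2k$ coordinates.

\begin{lemma}\label{lem:count}
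A container $(\G,\B)$ houses at most $2^{\nu(\B)/((1-2\eps)\lambda)}$ unions of terms.
\end{lemma}

\begin{proof}
Let $V$ be the set of captured terms. Represent each union of terms $X$ housed by $(\G,\B)$ by the set of all terms contained in it. This is a subset of $V$, and it determines $X$. Let $\X$ be the family of these subsets; we may assume that $\X\ne\emptyset$.

For $Y\in\Y$, let $\B_Y$ consist of the members of $\B$ with support $Y$, and let $V_Y$ be the set of $C\in V$ with $\supp(C)\subseteq Y$ and $C[Y]\subseteq\G\cup\B$. A term $C\in V_Y$ lies in a housed set $X$ precisely when all members of $C[Y]\cap\B_Y$ do, because the other members of $C[Y]$ belong to $\G$. So the members of $\X$ have at most $2^{|\B_Y|}$ distinct intersections with $V_Y$. Each $C\in V$ lies in sets $V_Y$ of total weight at least $(1-2\eps)\lambda$. Hence Lemma~\ref{lem:shearer} gives
\[(1-2\eps)\lambda\log|\X|\le\sum_{Y\in\Y}\omega(Y)|\B_Y|=\nu(\B).\qedhere\]
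\end{proof}

\subsection{Substitutes for supersaturation}

For an ideal $\G$ and a real $t>0$, let $\partial_t\G$ be the set of subcubes outside $\G$ that have at least $t$ neighbours in $\G$. The following inequality supplies the sharp constant in Theorem~\ref{thm:upper}. Like Lubell's proof of Sperner's theorem~\cite{lubell}, its proof uses a random maximal chain.

\begin{lemma}\label{lem:boundary}
If $\G$ is an ideal and $t>0$, then $\G\cup\partial_t\G$ is an ideal and $\nu(\partial_t\G)\le(2+\gamma)k/t$.
\end{lemma}

\begin{proof}
Let $R\in\partial_t\G$ and let $P\subseteq R$ be a subcube. Whenever $R^z\in\G$, we have $z\in\supp(P)$ and $P^z\subseteq R^z$, so $P^z\in\G$. Hence $P\in\G\cup\partial_t\G$, which proves the first assertion.

Choose a point $x\in\{0,1\}^n$ and an ordering $z_1,\dots,z_n$ of $[n]$, independently and uniformly at random. Let $R_m$ be the subcube through $x$ with support $\{z_1,\dots,z_m\}$, so that $R_0\supset R_1\supset\dots\supset R_n$. For $m\ge1$ put $R_m':=R_{m-1}\setminus R_m$, and let $E_m$ be the event that $R_m\in\G$ and $R_m'\notin\G$.

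If $E_m$ holds, then none of $R_0,\dots,R_{m-1}$ lies in $\G$, as they all contain $R'_m$. So the events $E_m$ are pairwise disjoint. On the other hand, $R'_m$ is uniformly distributed on $\Q_m$, and given $R'_m$, the subcube $R_m$ is equally likely to be any of its $m$ neighbours. Therefore
\[1\ge\sum_{m\in W}\mathbb P(E_m)\ge\sum_{m\in W}\frac tm\cdot\frac{|\Q_m\cap\partial_t\G|}{|\Q_m|}\ge\frac{t}{(2+\gamma)k}\,\nu(\partial_t\G).\qedhere\]
\end{proof}

Applying this lemma a bounded number of times deals with all sets $C[Y]$ in which only polynomially many members lie outside $\G$.

\begin{lemma}\label{lem:depth}
For every ideal $\G$ there is a family $\D\subseteq\Q$ with $\nu(\D)\le25$ such that the following holds. If $C$ is a term, $Y\in\Y_C$ and $|C[Y]\setminus\G|\le k^4$, then $C[Y]\subseteq\G\cup\D$.
\end{lemma}

\begin{proof}
Define $\G^{(0)}:=\G$ and $\G^{(i+1)}:=\G^{(i)}\cup\partial_{k/2}\G^{(i)}$, and let $\D:=\G^{(5)}\setminus\G$. By Lemma~\ref{lem:boundary}, each $\G^{(i)}$ is an ideal and $\nu(\D)\le5\cdot2(2+\gamma)\le25$.

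Let $C$ and $Y$ be as in the statement. A member of $C[Y]\setminus\G^{(i+1)}$ has at least $(1-\gamma)k$ neighbours in $C[Y]$, of which fewer than $k/2$ lie in $\G^{(i)}$. So it has at least $k/3$ neighbours in $C[Y]\setminus\G^{(i)}$.

Suppose that some $R_5\in C[Y]$ lies outside $\G^{(5)}$. For $i=4,3,\dots,0$ in turn, choose a neighbour $R_i\in C[Y]\setminus\G^{(i)}$ of $R_{i+1}$, never changing the same coordinate twice. There are at least $k/4$ options at each step, and each endpoint $R_0$ arises in at most $5!$ ways. Thus $|C[Y]\setminus\G|\ge(k/4)^5/5!>k^4$, a contradiction.
\end{proof}

Our last lemma is the one that makes terms cheap to write down.

\begin{lemma}\label{lem:crowded}
Let $m\in W$ and $U\subseteq\{0,1\}^m$. Call a subcube of $\{0,1\}^m$ \emph{light} if it has codimension $k$ and contains at most $k^4$ points of $U$. Call a point of $U$ \emph{crowded} if it lies in more than $2^{\eta k}$ light subcubes. Then there are at most $2^m/k^2$ crowded points.
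\end{lemma}

\begin{proof}
Say that $J\subseteq[m]$ \emph{suits} a point $u\in U$ if some light subcube $C$ through $u$ satisfies
\begin{equation}\label{eq:suits}
|J|-2|J\cap\supp(C)|\ge\theta k/8.
\end{equation}
We estimate the number of such pairs $(J,u)$ in two ways.

\begin{claim}\label{claim:many}
Every crowded point is suited by a proportion at least $\theta/24$ of the sets $J\subseteq[m]$.
\end{claim}

Let $u$ be crowded, and let $\A$ be the family of supports of the light subcubes through $u$. A subcube through $u$ is determined by its support. So Fact~\ref{fact1} and the choice of $\theta$ give
$$|\A|>2^{\eta k}\ge(3e/\theta)^{\theta k}\ge\binom{m}{\le\theta k}.$$
By Lemma~\ref{lem:sauer}, $\A$ shatters a set $T$ with $|T|\ge\theta k$. Choose $J\subseteq[m]$ uniformly at random, and let $A\in\A$ be a set, depending only on $J\cap T$, with $A\cap T=T\setminus J$. Put $Z:=|J|-2|J\cap A|$. We have $J\cap A\cap T=\emptyset$ and $|A\setminus T|=k-|T\setminus J|$, so
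$$\mathbb E(Z\mid J\cap T)=|J\cap T|+\frac{m-|T|}{2}-\big(k-|T\setminus J|\big)=\frac{|T|+m-2k}{2}\ge\frac{(\theta-\gamma)k}{2}\ge\frac{\theta k}{4}.$$
Since $Z\le m\le3k$, it follows that $\mathbb P(Z\ge\theta k/8)\ge\theta/24$. This proves the claim.

\begin{claim}\label{claim:few}
Every $J\subseteq[m]$ suits at most $2k^4e^{-\theta^2k/384}\,2^m$ points.
\end{claim}

Put $j:=|J|$; we may assume that $j\ge1$. Partition $\{0,1\}^m$ into $2^{m-j}$ subcubes by fixing the coordinates outside $J$. Let $Q$ be one of them, and let $V$ be the set of points of $U\cap Q$ suited by $J$. For each $u\in V$ choose a light subcube $C_u$ through $u$ that satisfies (\ref{eq:suits}). Join distinct $u,v\in V$ if $v\in C_u$ or $u\in C_v$. This graph has at most $(k^4-1)|V|$ edges, so by Tur\'an's theorem it has an independent set $V'$ with $|V'|\ge|V|/(2k^4)$.

For $u,v\in V'$ we have $v\in C_u$ if and only if $v=u$. Hence the indicator functions of the sets $C_u\cap Q$, for $u\in V'$, are linearly independent. By (\ref{eq:suits}), each of them is a multilinear polynomial of degree at most $j/2-\theta k/16$ in the $j$ free coordinates of $Q$. Using Fact~\ref{fact2} and $j\le3k$, we obtain
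$$|V'|\le\binom{j}{\le j/2-\theta k/16}\le2^je^{-\theta^2k/384}.$$
Summing over $Q$ proves the claim.

\medskip

By Claims~\ref{claim:many} and~\ref{claim:few}, the number of crowded points is at most $(48k^4/\theta)e^{-\theta^2k/384}\,2^m\le2^m/k^2$.
\end{proof}

\subsection{The container lemma}

We can now prove our container lemma, from which Theorem~\ref{thm:upper} will follow at once.

\begin{lemma}\label{lem:container}
There is a collection $\F$ of containers such that:
\begin{itemize}
\item[(i)] $|\F|\le2^{\eps M}$;
\item[(ii)] Every union of terms is housed by some member of $\F$;
\item[(iii)] $\nu(\B)\le2+6\eps$ for every $(\G,\B)\in\F$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be a union of terms. We construct a container that houses $X$ and is determined by two fingerprints. We will often use that $1/\lambda\le M$, by Lemma~\ref{lem:lambda}.

\smallskip

\noindent\emph{The first stage.} Run the algorithm of Section~\ref{sec:alg} on $X$ with $\T=\Q_k$, $\D=\Q$, $\G_0=\emptyset$ and $\Delta=k^3\lambda$. Let $\cS_1$ and $\G_1$ be the output. By (A1), $|\cS_1|\le k/(k^3\lambda)\le M/k^2$. Since $|\Q_k|\le2^kM$, Fact~\ref{fact1} shows that the number of possibilities for $\cS_1$ is at most
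\begin{equation}\label{eq:first}
(ek^22^k)^{M/k^2}\le2^{2M/k}\le2^{\eps M/2}.
\end{equation}

Let $\T_1$ be the set of terms $C$ with $\nu(\langle C\rangle\setminus\G_1)<k^3\lambda$. By (A3), it includes every term contained in $X$. Call $Y\in\Y_C$ \emph{good} for a term $C$ if $|C[Y]\setminus\G_1|\le k^4$. By (\ref{eq:split}), for every $C\in\T_1$,
\begin{equation}\label{eq:good}
\text{the sets $Y\in\Y_C$ that are not good for $C$ have total weight at most $\lambda/k\le\eps\lambda$.}
\end{equation}
Lemma~\ref{lem:depth} provides a family $\D_1$, depending only on $\G_1$, such that $\nu(\D_1)\le25$ and
\begin{equation}\label{eq:D}
C[Y]\subseteq\G_1\cup\D_1\quad\text{whenever $Y$ is good for $C$.}
\end{equation}

For each $Y\in\Y$, identify the subcubes with support $Y$ with the points of $\{0,1\}^Y$, and apply Lemma~\ref{lem:crowded} to the set $U$ of those that lie outside $\G_1$. Under this identification, the light subcubes are exactly the sets $C[Y]$, where $C$ is a term for which $Y$ is good. Let $\B_1\subseteq\Q$ consist of the subcubes corresponding to crowded points, over all $Y\in\Y$. Then
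\begin{equation}\label{eq:B1}
\nu(\B_1)\le\nu(\Q)/k^2\le1/k.
\end{equation}
Let $\T_2$ be the set of terms in $\T_1$ that are not captured by $(\G_1,\B_1)$. Note that $\G_1$, $\D_1$, $\B_1$ and $\T_2$ depend on $X$ only through $\cS_1$.

\begin{claim}\label{claim:list}
$|\T_2|\le k2^{\eta k}M/\eps$.
\end{claim}

To see this, consider the pairs $(C,R)$ such that $C\in\T_2$ and $R\in C[Y]\setminus(\G_1\cup\B_1)$ for some $Y$ that is good for $C$. Give such a pair the weight $\nu(R)$. If $C\in\T_2$, then the sets $Y\in\Y_C$ with $C[Y]\not\subseteq\G_1\cup\B_1$ have total weight greater than $2\eps\lambda$. By (\ref{eq:good}), the good ones among them have total weight at least $\eps\lambda$. So the pairs have total weight at least $\eps\lambda|\T_2|$. A subcube $R$ that occurs in a pair is not crowded, so it occurs in at most $2^{\eta k}$ pairs. Hence $\eps\lambda|\T_2|\le2^{\eta k}\nu(\Q)\le k2^{\eta k}$, and the claim follows.

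\smallskip

\noindent\emph{The second stage.} Run the algorithm on $X$ again, now with $\T=\T_2$, $\D=\D_1$, $\G_0=\G_1$ and $\Delta=\eps^2k\lambda$. Let $\cS_2$ and $\G_2$ be the output. By (A1), $\cS_2$ is a subset of $\T_2$ of size at most $s:=25M/(\eps^2k)$. By Fact~\ref{fact1} and Claim~\ref{claim:list}, the number of possibilities for $\cS_2$, given $\cS_1$, is at most
\begin{equation}\label{eq:second}
(k^22^{\eta k})^{s}\le2^{2\eta ks}=2^{50\eta M/\eps^2}\le2^{\eps M/2}.
\end{equation}

Put $\B_2:=\B_1\cup\partial_{(1-2\eps)k}\G_2$, and let $\F$ consist of the containers $(\G_2,\B_2)$ obtained as $X$ ranges over all unions of terms. Such a container is determined by $\cS_1$ and $\cS_2$, so (\ref{eq:first}) and (\ref{eq:second}) give (i). By (\ref{eq:B1}) and Lemma~\ref{lem:boundary},
$$\nu(\B_2)\le\frac1k+\frac{2+\gamma}{1-2\eps}\le2+6\eps,$$
which is (iii).

It remains to check that $(\G_2,\B_2)$ houses $X$. By (A2), every member of $\G_2$ is contained in $X$. Let $C\subseteq X$ be a term, so that $C\in\T_1$. If $C\notin\T_2$, then $C$ is captured by $(\G_1,\B_1)$, and hence by $(\G_2,\B_2)$.

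Suppose then that $C\in\T_2$. By (\ref{eq:D}), (\ref{eq:split}) and (A3),
$$\sum_{Y\text{ good for }C}\omega(Y)\,|C[Y]\setminus\G_2|\le\nu\big((\langle C\rangle\cap\D_1)\setminus\G_2\big)<\eps^2k\lambda.$$
So the good sets $Y$ with $|C[Y]\setminus\G_2|\ge\eps k$ have total weight at most $\eps\lambda$. In view of (\ref{eq:good}), the sets $Y\in\Y_C$ with $|C[Y]\setminus\G_2|<\eps k$ have total weight at least $(1-2\eps)\lambda$. For such a $Y$, every member of $C[Y]$ has at least $|Y|-k-\eps k\ge(1-2\eps)k$ neighbours in $\G_2$, and therefore $C[Y]\subseteq\G_2\cup\B_2$. Thus $C$ is captured, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:lambda}, \ref{lem:count} and~\ref{lem:container},
$$\log\SAT(k,n)\le\eps M+\frac{(2+6\eps)M}{(1-2\eps)(2-2\gamma)}\le(1+7\eps)M.$$
Since $\eps$ may be taken arbitrarily small, the theorem follows.
\end{proof}

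\section{Bollob\'as's inequality revisited}

\subsection{Counting set-pair systems}\label{sec:isp}

Following~\cite{btw}, an \emph{intersecting set-pair system}, or \emph{ISP-system}, \emph{with parameters $(n,N)$} is a set of pairs $(A_i,B_i)$ of subsets of $[N]$ such that $|A_i|+|B_i|\le n$ for all $i$, and $A_i\cap B_j=\emptyset$ if and only if $i=j$. By Bollob\'as's inequality~\cite{bollobas}, for $N\ge n$ the largest such system has $\binom{n}{\lfloor n/2\rfloor}$ members. Balogh, Treglown and Wagner proposed that there should be $2^{(1+o(1))\binom{n}{\lfloor n/2\rfloor}}$ such systems provided that $N$ is not too large. For $N\ge n$, this holds precisely when $N=n$.

\begin{theorem}\label{thm:isp}
The number of ISP-systems with parameters $(n,N)$ is $2^{(1+o(1))\binom{n}{\lfloor n/2\rfloor}}$ if $N=n$, and is at least $2^{1.29\binom{n}{\lfloor n/2\rfloor}}$ if $N>n$.
\end{theorem}

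The lower bound adapts a construction given in~\cite{btw} for the skew version of the inequality. For the upper bound we again regard the system as a union of subcubes, and build containers for the union. Here ordinary graph containers suffice, together with the following result.

\begin{theorem}[Kleitman~\cite{kleitmansuper}]\label{thm:super}
A family of $\binom{n}{\lfloor n/2\rfloor}+x$ subsets of $[n]$ contains at least $(\lfloor n/2\rfloor+1)x$ comparable pairs.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:isp}]
For each $A\subseteq[n-1]$ of size $\lfloor(n-1)/2\rfloor$, put $B:=[n-1]\setminus A$ and choose at most one of the pairs
\begin{equation}\label{eq:pairs}
(A,B),\qquad(A\cup\{z\},B),\qquad(A,B\cup\{z\}),\qquad\text{where }n\le z\le N.
\end{equation}
Every such choice gives an ISP-system. There are at least $\frac12\binom{n}{\lfloor n/2\rfloor}$ sets $A$, and $2(N-n)+4$ options for each. As $\frac12\log4=1$ and $\frac12\log6>1.29$, both lower bounds follow.

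Now let $N=n$, and identify a pair $(A,B)$ with the interval $\{S:A\subseteq S\subseteq[n]\setminus B\}$, which is a subcube. Let $G$ be the comparability graph of $\P(n)$. In an ISP-system, no member of one interval is a subset of a member of another. So the intervals are disjoint, and they are the components of the subgraph of $G$ induced by their union. It therefore suffices to count the possible unions.

At most $2^n/n^2$ of the intervals have size at least $n^2$. They can be chosen in at most $(3^n+1)^{2^n/n^2}=2^{O(2^n/n)}$ ways. Let $U$ be the union of the other intervals.

Start with $V:=\P(n)$. As long as $G[V]$ has maximum degree at least $n^{0.9}$, let $u$ be its first vertex of maximum degree in some fixed order. If $u\notin U$, delete $u$ from $V$. If $u\in U$, record $u$ and the interval containing it, and delete $u$ and all its neighbours from $V$. At most $2^n/n^{0.9}$ vertices are recorded, and the set of them determines the final $V$. Each recorded interval is determined by its recorded vertex and its at most $2\log n$ free coordinates. So by Fact~\ref{fact1} there are $2^{O(2^nn^{-0.9}\log^2n)}$ possible records.

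Every member of $U$ lies in a recorded interval or in the final set $V$. Since $G[V]$ has maximum degree less than $n^{0.9}$, Theorem~\ref{thm:super} gives $|V|\le(1+o(1))\binom{n}{\lfloor n/2\rfloor}$. There are at most $2^{|V|}$ choices for $U\cap V$. As $\binom{n}{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$, the earlier choices contribute only to the error term, and the theorem follows.
\end{proof}

When $N=n$, the family of all the pairs in (\ref{eq:pairs}) is at least $3/2$ times as large as any ISP-system, and yet each of its members conflicts with only two others. So supersaturation fails badly, while the counting theorem is true. This answers the question from~\cite{btw} mentioned in the introduction: the absence of supersaturation does not rule out a sharp counting theorem.

\subsection{Open questions}\label{sec:open}

For $0\le n/2-k=O(\sqrt n)$, our upper and lower bounds on $\log\SAT(k,n)$ differ by a factor of at most $2+o(1)$.

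\begin{question}
Does (\ref{eq:bb}) hold for all $2\le k\le n/2$?
\end{question}

By Theorem~\ref{thm:main}(ii), a positive answer would mean that the exponent doubles as soon as $k$ passes $n/2$. It would also imply an asymptotic form of the conjecture of Aharoni and Holzman (see~\cite{ellis}) that for $k<n/2$, an irredundant family has at most $\binom nk$ terms. For $k=\alpha n$ with $1/2<\alpha<1$, the constant in Theorem~\ref{thm:main}(iii) also remains to be found.

Finally, the precise formula of Theorem~\ref{thm:fixed} does not extend to the whole range of Conjecture~\ref{conj:bb}. Indeed, let $\A$ be a family of at least $\frac1n\binom{n}{k-1}$ subsets of $[n]$ of size $k-1$ whose element sums agree modulo $n$. No two of them lie in a common $k$-set. So $\A\cup\binom{[n]}{k}$ contains exactly $2^{\binom nk}(1+2^{k-n-1})^{|\A|}$ antichains, and the up-sets that they generate are distinct unions of terms. Hence
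$$\log\SAT(k,n)\ge\binom nk+\frac{2^{k-n-1}}{n}\binom{n}{k-1},$$
and the last summand is exponentially large in $n$ when $0.23n\le k\le n/2$.

\begin{question}
Is there a constant $c>0$ such that $\SAT(k,n)=(1+o(1))2^{\binom nk+n}$ for all $2\le k\le cn$?
\end{question}

\begin{thebibliography}{99}

\bibitem{allen} P. Allen, Almost every 2-SAT function is unate, \emph{Israel J. Math.} 161 (2007), 311--346.

\bibitem{bdlmz} J. Balogh, D. Dong, B. Lidick\'y, N. Mani and Y. Zhao, Nearly all $k$-SAT functions are unate, in \emph{Proceedings of the 55th ACM Symposium on Theory of Computing}, 2023.

\bibitem{bmt} J. Balogh, R. Mycroft and A. Treglown, A random version of Sperner's theorem, \emph{J. Combin. Theory Ser. A} 128 (2014), 104--110.

\bibitem{btw} J. Balogh, A. Treglown and A. Z. Wagner, Applications of graph containers in the Boolean lattice, \emph{Random Structures Algorithms} 49 (2016), 845--872; updated version at arXiv:1602.05870.

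\bibitem{bollobas} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{bb} B. Bollob\'as and G. R. Brightwell, The number of $k$-SAT functions, \emph{Random Structures Algorithms} 22 (2003), 227--247.

\bibitem{bbl} B. Bollob\'as, G. R. Brightwell and I. Leader, The number of 2-SAT functions, \emph{Israel J. Math.} 133 (2003), 45--60.

\bibitem{cgfs} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{dmz} D. Dong, N. Mani and Y. Zhao, Enumerating $k$-SAT functions, in \emph{Proceedings of the ACM--SIAM Symposium on Discrete Algorithms}, 2022.

\bibitem{ellis} D. Ellis, Irredundant families of subcubes, \emph{Math. Proc. Cambridge Philos. Soc.} 150 (2011), 257--272.

\bibitem{ik3} L. Ilinca and J. Kahn, The number of 3-SAT functions, \emph{Israel J. Math.} 192 (2012), 869--919.

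\bibitem{ik} L. Ilinca and J. Kahn, Counting maximal antichains and independent sets, \emph{Order} 30 (2013), 427--435.

\bibitem{kleitmansuper} D. Kleitman, A conjecture of Erd\H{o}s--Katona on commensurable pairs among subsets of an $n$-set, in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 215--218.

\bibitem{kleitman} D. Kleitman, On Dedekind's problem: the number of monotone Boolean functions, \emph{Proc. Amer. Math. Soc.} 21 (1969), 677--682.

\bibitem{kw} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{lubell} D. Lubell, A short proof of Sperner's lemma, \emph{J. Combin. Theory} 1 (1966), 299.

\bibitem{meshulam} R. Meshulam, On families of faces in discrete cubes, \emph{Graphs Combin.} 8 (1992), 287--289.

\bibitem{sauer} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

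\bibitem{shelah} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.

\end{thebibliography}

\end{document}
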